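\documentclass[aps,prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Direct growth of a maximum-entropy rhombus tiling under arbitrary reversible kinetics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of a lattice gas of rhombic molecules indicate that a random tiling can grow with its equilibrium statistics already in place. Here we prove a quantitative form of this statement for every growth rule which obeys detailed balance. Let $\delta$ be the reduced supersaturation plus a thermal term which is exponentially small at low temperature. Throughout growth, the tiled part of the surface has the height correlations of the maximum-entropy ensemble, and its full statistics along lattice lines, at all distances small compared with $\delta^{-1/2}$. We show that no bound valid for all such rules can extend this range by more than a logarithmic factor. The result allows for non-zero temperature, partial coverage and immobile defects. We also prove that the threshold for growth is fixed by the tiling entropy, up to an exponentially small correction.
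\end{abstract}

\maketitle

Molecules adsorbed from solution can form rhombus tilings which hardly change once the surface is covered, yet show the logarithmic height correlations of the maximum-entropy ensemble \cite{Blunt,Henley}. A frozen layer cannot anneal, so these correlations must be laid down as it grows. Stannard \textit{et al.} \cite{Stannard} studied this process by extending a lattice gas model \cite{Garrahan}. Their simulations showed direct growth into equilibrium statistics when adsorption is energetically unfavourable, and a limit of growth set by the tiling entropy. Related growth models for quasicrystals were simulated by Joseph and Elser \cite{Joseph} and analysed, for a Gaussian field, by Kalugin \cite{Kalugin}. Each of these studies concerns a particular kinetics. A general constraint comes from the second law, which bounds by the supersaturation the relative entropy per particle between a steadily grown assembly and its equilibrium counterpart \cite{Andrieux,Nguyen}. However, the equilibrium tiling is critical, and the uniqueness of the maximum-entropy state \cite{Cohn,Sheffield} attaches no length scale to a small entropy deficit. These results therefore leave open the distance over which a grown tiling must be in equilibrium.

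In this paper we determine this distance, up to a logarithmic factor, for the model of Ref.~\cite{Stannard} with arbitrary reversible kinetics. The second law is the starting point. The new ingredient is a stability estimate for the maximum-entropy tiling which reaches the optimal length scale and survives the presence of vacancies.

The sites are the $2N$ triangles of a periodic $L\times L$ triangular lattice, with $N=L^2$. A tile covers two triangles which share an edge, and is said to cross that edge. In units where $k_B$ and the tile-tile interaction are 1, each tile costs an energy $\mu$ and each contact lowers the energy by 1. Suppose that a configuration $\sigma$ has $n$ tiles, and that $B$ edges separate an occupied site from an empty one. It then has $2n-B/2$ contacts, so its Boltzmann weight is
\begin{equation}
W(\sigma)=e^{-gn}w^{B},\qquad g=(\mu-2)/T,\qquad w=e^{-1/(2T)} .
\end{equation}
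We write $W(\Omega)$ for the total weight of a set of configurations, $Z$ for the partition function and $c=1-n/N$ for the fraction of empty sites. There are $e^{sN+o(N)}$ perfect tilings, where \cite{Wannier,Kenyon}
\[
s=\int_{-q_0}^{q_0}\ln\Big(2\cos\frac q2\Big)\frac{dq}{2\pi}=0.3230\ldots,\qquad q_0=\frac{2\pi}{3}.
\]
We assume throughout that $T\le0.2$ and $\mu\ge2$, and define
\begin{equation}
\delta=\max(s-g,0)+w^3,\qquad m=\delta^{-1/2}.
\end{equation}
Thus $w<1/12$ and $m>\sqrt3$. The letter $K$ denotes a numerical constant which may change from line to line, and $L$ is always sufficiently large, depending on $T$ and $\mu$.

By a growth rule we mean any Markov chain which starts from the empty surface $\emptyset$ and obeys detailed balance with respect to $W$. Updates occur at the times of a Poisson process of rate $3N$. The Metropolis algorithm of Ref.~\cite{Stannard} is one example, but rates may also be anisotropic, non-local or zero. Since $W(\emptyset)=1$, after any number of updates
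\begin{equation}\label{db}
{\rm Prob}(\emptyset\to\sigma)=W(\sigma)\,{\rm Prob}(\sigma\to\emptyset)\le W(\sigma).
\end{equation}
This is a pointwise form of the second-law bound. A set $\Omega$ is therefore occupied at a given time with probability at most $W(\Omega)$, and is visited before time $t$ with probability at most $(1+3Nt)W(\Omega)$.

We characterise a single configuration by spatial averages. A segment consists of $r$ consecutive horizontal edges. It is \emph{covered} if the $r$ triangles standing on it, and the $r-1$ triangles between them, are occupied. Its pattern $\xi\in\{0,1\}^r$ has $\xi_x=0$ on crossed edges and $\xi_x=1$ on the others. The height changes by $-2$ and $+1$ along these two kinds of edge, so the height difference across the segment is $3X$, with $X=\sum_x\xi_x-2r/3$. Let $\phi_r$ be the fraction of segments which are covered, $P_r$ the empirical distribution of their patterns, and $C(r)=9P_r[X^2]$ the height correlation function. Square brackets denote an average. Each tile contains one upward triangle, and the rows contain at most $B/2$ interrupted runs of occupied sites, so
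\begin{equation}\label{phi}
\phi_r\ge1-c-rB/(2N).
\end{equation}
In the maximum-entropy ensemble $\xi$ has the determinantal law $P_r^{\rm eq}$ with kernel $\sin(q_0d)/(\pi d)$, where $d$ is the separation \cite{Kenyon}. This gives $C_{\rm eq}(r)=(9/\pi^2)\ln r+O(1)$.

Our main result is that there is a set $\Omega$, with $W(\Omega)\le e^{-\delta N/2}$, outside which the following statements hold. Here $d_{\rm TV}$ is the total variation distance.

(i) \emph{The boundary length satisfies $B\le K\delta N$. If $g>s$, the coverage satisfies $1-c\le Kw^3/(g-s)$.}

(ii) \emph{In each lattice direction, for all $r\le m$ and with $u=r/m$,}
\begin{align}
\phi_r\,\big|C(r)-C_{\rm eq}(r)\big|&\le K\sqrt u\,\ln(4r),\label{height}\\
\phi_r\,d_{\rm TV}(P_r,P_r^{\rm eq})&\le K\sqrt{u\ln(e/u)} .\label{tv}
\end{align}

(iii) \emph{Fix $\epsilon>0$ and a finite set $D$ of sites. Define $\phi_D$, $P_D$ and $P_D^{\rm eq}$ in the same way, using the tiles which meet the fully occupied translates of $D$. If $\delta$ is below a value depending only on $D$ and $\epsilon$, then $\Omega$ can be chosen so that $\phi_D\,d_{\rm TV}(P_D,P_D^{\rm eq})\le\epsilon$.}

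By Eq.~(\ref{db}), these statements hold for every growth rule with probability exponentially close to one. They hold at any chosen time, and simultaneously at all times up to $e^{\delta N/4}$. Once a fixed fraction of the surface is tiled, $C(r)/\ln r$ is thus close to $9/\pi^2$ for $1\ll r\ll m$, and no further relaxation is needed. Two more results show that a film does grow and that the range cannot be substantially improved.

(iv) \emph{If $g<s$, the Metropolis rule gives $\langle c(t)\rangle\le Kw^3/(s-g)$ for all $t$ beyond a time independent of $L$. The same bound holds as $t\to\infty$ when tiles with three or four neighbours can be neither removed nor inserted.}

(v) \emph{Fix $r$ and a sufficiently small $s-g>0$. For low enough $T$ there is a growth rule whose late-time film has $c\le1/2$ and $C(r)\ge\delta r^2/K$, with probability tending to one as $L\to\infty$.}

The second rule in (iv) makes the barrier to defect hopping infinite. By (v), the logarithmic law can fail once $r$ is a large multiple of $m\sqrt{\ln m}$.

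We first bound the weight of tilings in which a given segment observable is biased. The method is a one-directional chessboard estimate \cite{FILS} for the free-fermion transfer matrix \cite{Blote}. In this step $m$ may be any number exceeding $\sqrt3$. Mark one edge on each horizontal line and discard the segments containing it. The remaining segments split, according to their position modulo $r$, into $r$ families, each made of at most $N/r$ disjoint segments. Fix a family and a function $f$ of the pattern, and let $F$ be the sum of $f$ over the covered segments in the family.

Fix the set $U$ of occupied sites, and consider a maximal run of $M$ occupied triangles in a row which is not full. Let $A$ be the adjacency matrix from its upward to its downward triangles, ordered from left to right. Let $\Gamma(A)$ be the matrix of all minors of $A$, that is, its fermionic second quantisation. The triangles whose horizontal edges are uncrossed must be paired within the row. As the run is a path, there is at most one such pairing and it preserves order. The number of pairings is therefore the corresponding entry of $\Gamma(A)$.

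It follows that the sum of $e^{F/2m}$ over the tilings of $U$ is the trace of a product of $L$ row matrices of dimension $2^L$. Each is a tensor product over runs of the matrices $\Gamma(A)e^{F/2m}$, padded with zeros, where $F$ now includes only the segments under the run. A full row gives a sum of two such terms, according to whether or not a chosen slanted side of the triangle on its marked edge is crossed.

To bound one factor, place an even number $J$ of copies of the run around a ring. Follow each copy by one or two extra triangles, so that the period is even. The ring has $\ell\le J(M+2)/2$ upward triangles, and its adjacency matrix $\tilde A$ is the identity plus a cyclic shift. The direct sum of the $J$ copies of $A$ is a submatrix of $\tilde A$, so $\Gamma(A)^{\otimes J}$ is a submatrix of $\Gamma(\tilde A)$. Let $\tilde F$ be the sum of the copies of $F$, and put $H=(\tilde A^\dagger\tilde A)^m$. Positive semidefinite matrices obey $\|G_1G_2\|^m\le\|G_1^mG_2^m\|$ for $m\ge1$ \cite{Bhatia}. Using this, and bounding the operator norm by the Hilbert--Schmidt norm, we obtain
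\begin{equation}\label{ring}
\big\|\Gamma(A)e^{F/2m}\big\|^{2mJ}\le\big\|\Gamma(\tilde A)e^{\tilde F/2m}\big\|^{2m}
\le{\rm Tr}\,\Gamma(H)e^{\tilde F}=\det(1+H)\,\langle e^{\tilde F}\rangle_\ell .
\end{equation}
The average $\langle\cdot\rangle_\ell$ weights subsets of the ring by the principal minors of $H$. It is the determinantal law with Hermitian kernel $H(1+H)^{-1}$, whose Fourier symbol is
\[
\gamma(q)=\frac{\lambda(q)^m}{1+\lambda(q)^m},\qquad\lambda(q)=2+2\cos q .
\]
As $\ell\to\infty$ its restriction to one segment tends to the determinantal law $P_r^{(m)}$ with kernel $Q(d)=\int\gamma(q)e^{iqd}dq/2\pi$. Note that $P_r^{(\infty)}=P_r^{\rm eq}$.

The function $\ln\lambda$ is concave on $[0,\pi)$, equals $\ln4$ at $0$ and vanishes at $q_0$, so $|\ln\lambda|\ge\big||q|-q_0\big|/2$. Writing $\chi_\kappa$ for the indicator of $|q|<\kappa$, we find
\begin{equation}\label{fermi}
|\gamma-\chi_{q_0}|\le e^{-m||q|-q_0|/2},\qquad
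\int_{-\pi}^{\pi}\ln(1+\lambda^m)\frac{dq}{2\pi}\le2m\,(s+m^{-2}).
\end{equation}
Let $\Lambda(f)$ be the least non-negative number such that, as $\ell\to\infty$, the bound $\ln\langle\exp\sum_{i=1}^kf_i\rangle_\ell\le k\,(\Lambda(f)+o(1))$ holds uniformly over all collections of an even number $k$ of disjoint segments. Here $f_i$ is $f$ evaluated on the $i$th segment. Letting $J\to\infty$ in Eq.~(\ref{ring}) shows that a run above $k$ segments of the family satisfies
\begin{equation}\label{run}
\ln\big\|\Gamma(A)e^{F/2m}\big\|\le\frac{M+2}{2}\,(s+m^{-2})+\frac{k\Lambda(f)}{2m}.
\end{equation}

We now multiply these bounds. The trace and the full rows contribute a factor of at most $e^{KL}$ beyond their bulk terms. The other runs number at most $B/2$, and each carries an extra factor $e^{s+m^{-2}}<1.39^2$. It remains to sum over $U$. The boundary of $U$ determines $U$ up to complementation, and is a union of edge-disjoint cycles. There are at most $6\cdot5^{j-1}N$ cycles of length $j\ge3$. Hence $\sum_U(1.39v)^B\le2e^{Kv^3N}$ for $0<v\le1/8$, and
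\begin{equation}\label{master}
\sum_\sigma e^{-(s+m^{-2})n}\,v^B\,e^{F/2m}\le\exp\Big(Kv^3N+KL+\frac{N\Lambda(f)}{2mr}\Big).
\end{equation}
In particular, taking $f=0$ and $m\to\infty$,
\begin{equation}\label{ising}
\sum_\sigma e^{-sn}v^B\le e^{Kv^3N+KL}.
\end{equation}

Statement (i) follows from Markov's inequality. Indeed Eq.~(\ref{ising}) with $v=3w/2$ gives $\sum W(3/2)^B\le e^{K\delta N}$, and with $v=w$ it gives $\sum We^{(g-s)n}\le e^{Kw^3N}$. In each case the exceptional set can be given weight at most $e^{-\delta N}$.

We return to $m=\delta^{-1/2}$ and put $v=w$ in Eq.~(\ref{master}). Since $s+m^{-2}-g\le2\delta$, we have $F\le Km\delta N+N\Lambda(f)/r$ outside a set of weight $e^{-\delta N}$. Adding the $r$ families and using $rm\delta=u$, we conclude that
\begin{equation}\label{avg}
\phi_r\,P_r[f]\le Ku+\Lambda(f)
\end{equation}
outside a set of weight $re^{-\delta N}$. The discarded segments contribute a term of order $1/L$, which has been absorbed in $Ku$. We shall use Eq.~(\ref{avg}) for a number of functions which does not depend on $L$, so the union of the exceptional sets has weight at most $e^{-\delta N/2}$. The other two lattice directions follow by rotation.

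To prove Eq.~(\ref{tv}) we show that different segments on the ring are nearly independent. We do this by interpolating the kernel, as in fermionic cluster expansions \cite{Lesniewski}. For a Hermitian matrix $0\le G\le1$, let $\omega_G$ be the quasi-free fermion state with $\omega_G(a_x^\dagger a_y)=G_{yx}$. Its occupation numbers are determinantal with kernel $G$. Along a path of such matrices, any number-conserving operator $O$ obeys
\begin{equation}\label{wick}
\dot\omega_G(O)=\sum_{x,y}\dot G_{yx}\;\omega_G\big(\{a_y^\dagger,[a_x,O]\}\big).
\end{equation}
For a normal-ordered monomial this is the cofactor formula for the derivative of its Wick determinant, and the general case follows by linearity. A singular value decomposition of $\dot G$ replaces $a_y^\dagger$ and $a_x$ by operators $a^\dagger(\psi)$ and $a(\psi')$ of unit norm. Thus $|\dot\omega_G(O)|\le4\|\dot G\|_1\|O\|$, where $\|\cdot\|_1$ is the trace norm. On a segment the matrix $e^{iq(x-y)}$ has trace norm $r$, so Eq.~(\ref{fermi}) gives
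\begin{equation}\label{thermal}
d_{\rm TV}(P_r^{(m)},P_r^{\rm eq})\le4r\int|\gamma-\chi_{q_0}|\frac{dq}{2\pi}\le Ku .
\end{equation}

Take a set $\mathcal A$ of patterns and let $f=\theta\,(1_{\mathcal A}-P_r^{(m)}(\mathcal A))$, with $0<\theta\le1$. Number the $k$ segments around the ring, and separate the odd ones from the even ones by the Cauchy--Schwarz inequality. Within either class we must bound the average of $O=\prod_ie^{2f_i}$. Let $G$ be the ring kernel restricted to this class, and move it along the straight line to its block-diagonal part. The condition $0\le G\le1$ is preserved. At the block-diagonal end the segments are independent, and each contributes at most $K\theta^2+o(1)$ to $\ln\omega_G(O)$.

Only off-diagonal blocks appear in Eq.~(\ref{wick}). If $\psi'$ and $\psi$ are supported on different segments $i$ and $j$, then
\[
\{a^\dagger(\psi),[a(\psi'),O]\}=YO',\qquad
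Y=-[a(\psi'),e^{2f_i}]\,[a^\dagger(\psi),e^{2f_j}],\qquad O'=\prod_{l\ne i,j}e^{2f_l}.
\]
Here $\|Y\|\le K\theta^2$, while $O'$ commutes with $Y$ and satisfies $0\le O'\le e^4O$. Therefore $|\omega_G(YO')|\le\|Y\|\,\omega_G(O')\le K\theta^2\omega_G(O)$. The total change in $\ln\omega_G(O)$ along the path is thus at most $K\theta^2$ times the sum of the trace norms of the off-diagonal blocks.

The ring kernel is the sum of the periodic images of $Q$, so these norms may be estimated on the unrolled ring. There the $i$th neighbour of a segment within its class, on either side, lies at a distance of at least $ir$. For $d>0$ and $p=1,2$, integration by parts gives
\[
Q(d)={\rm i}^{\,p}\int_0^\infty dz\,z^{p-1}\int\frac{dq}{2\pi}\,\gamma^{(p)}(q)\,e^{({\rm i}q-z)d}.
\]
Between the two segments the exponential is a matrix of rank one, with trace norm at most $re^{-zir}$. The block therefore has trace norm at most $r(ir)^{-p}\int|\gamma^{(p)}|\,dq$. We have $\int|\gamma'|\le2$. Also $|\gamma''|\le Km^2\lambda^{-1}e^{-m|\ln\lambda|}\le Km^2e^{-(m-1)|\ln\lambda|}$, so that $\int|\gamma''|\le Km$. The sum of the block norms is thus, per segment, at most
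\[
K\sum_{i\ge1}\min\Big(\frac1i,\frac1{ui^2}\Big)\le K\ln(e/u).
\]
We conclude that $\Lambda(f)\le K\theta^2\ln(e/u)$. Inserting this in Eq.~(\ref{avg}) with $\theta^2=u/\ln(e/u)$, taking the maximum over $\mathcal A$ and using Eq.~(\ref{thermal}) proves Eq.~(\ref{tv}).

The height correlation also requires control of rare, large height differences. Put $b=\ln(4r)$. Under $P_r^{(m)}$ the sum $\sum_x\xi_x$ is distributed as a sum of independent Bernoulli variables, whose means are the eigenvalues $\alpha_1\ge\dots\ge\alpha_r$ of $Q$ restricted to the segment. For a sharp symbol $\chi_\kappa$ with $0<\kappa<\pi$, Corollary~1 of Ref.~\cite{Karnik} implies that $\alpha_j\le Ke^{-|j-r\kappa/\pi|/b}$ when $j\ge r\kappa/\pi$, and that $1-\alpha_j$ obeys the same bound when $j\le r\kappa/\pi$.

To apply this to $\gamma$, write $j=2r/3+y$ and choose $\kappa=q_0+\pi y/(2r)$. By Eq.~(\ref{fermi}) and $m\ge r$, we have $\gamma\le\chi_\kappa+e^{-\pi y/4}$ for $y\ge0$, and $\gamma\ge\chi_\kappa-e^{-\pi|y|/4}$ for $y\le0$. The min-max principle then gives
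\[
\alpha_j\le Ke^{-y/2b}\quad(y\ge0),\qquad1-\alpha_j\le Ke^{-|y|/2b}\quad(y\le0).
\]
Hence $X$ has variance at most $Kb$, and by Eq.~(\ref{fermi}) its mean is at most $K$ in modulus. For $|z|\le1$ the logarithmic moment generating function of the centred variable is at most $z^2$ times the variance. For $z\ge1$ we have
\[
\ln P_r^{(m)}[e^{zX}]\le\sum_{j>2r/3}\ln(1+\alpha_je^z)\le Kbz^2,
\]
and the bound on $1-\alpha_j$ deals with $z\le-1$ in the same way. So $X/\sqrt b$ has Gaussian tails with numerical constants, both for $P_r^{(m)}$ and for $P_r^{\rm eq}$.

Let $V_\pm=\max(\pm X,0)^2/b$ and $f=\theta\,(V_\pm-P_r^{(m)}[V_\pm])$. The tail bound gives $\ln P_r^{(m)}[e^f]\le K\theta^2$ for $|\theta|\le1/K$. Each of these functions is monotone in $\xi$. Determinantal laws with Hermitian kernels are negatively associated \cite{Lyons}: for non-negative functions of disjoint sets of sites, all increasing or all decreasing, the mean of the product is at most the product of the means. Therefore $\Lambda(f)\le K\theta^2$. Equation~(\ref{avg}), with $\theta=\pm\sqrt u/K$, now yields
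\[
\phi_r\,\big|P_r[X^2]-P_r^{(m)}[X^2]\big|\le Kb\sqrt u .
\]
The fourth moments of $X$ under $P_r^{(m)}$ and $P_r^{\rm eq}$ are at most $Kb^2$. By Eq.~(\ref{thermal}) and the Cauchy--Schwarz inequality, the second moments differ by at most $Kb\sqrt u$. This proves Eq.~(\ref{height}) and completes the proof of (ii).

Statement (iii) follows by compactness. Given a set $\mathcal A$ of patterns on $D$, let $\Omega'$ consist of the configurations with $B\le K\delta N$ and $\phi_D\,(P_D(\mathcal A)-P_D^{\rm eq}(\mathcal A))\ge\epsilon$. Suppose that $W(\Omega')\ge e^{-\delta N}$ along a sequence with $\delta\to0$ and $L\to\infty$. The law proportional to $W$ on $\Omega'$ is translation invariant, and its entropy is
\[
\ln W(\Omega')+g\langle n\rangle+\langle B\rangle\ln(1/w)\ge s\langle n\rangle-2\delta N.
\]
A local subsequential limit has no boundary edges. It is therefore a mixture of the empty surface and a law on perfect tilings, the latter with some weight $\rho$. The entropy density is upper semicontinuous and affine, so if $\rho>0$ the tiled component has entropy at least $s$. It is then the unique maximum-entropy state \cite{Cohn,Sheffield}. Whether or not $\rho=0$, this contradicts the bias $\epsilon$, which is the average of a local function and passes to the limit. Thus $W(\Omega')<e^{-\delta N}$ for small $\delta$ and large $L$, for each of the finitely many $\mathcal A$.

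To confirm that growth takes place, we apply the Gibbs variational inequality to Eq.~(\ref{ising}) with $v=w$. Any law $\nu$ satisfies
\begin{equation}\label{cover}
(s-g)\langle n\rangle_\nu\ge-\sum_\sigma\nu\ln(\nu/W)-Kw^3N .
\end{equation}
For (iv) it is therefore enough to show that the sum is at most $-(s-g)N+2w^3N$.

For the Metropolis rule we follow Holley's free-energy method \cite{Holley}. The sum equals $\mathcal H-\ln Z$, where $\mathcal H$ is the relative entropy with respect to equilibrium. Perfect tilings give $\ln Z\ge(s-g)N-o(N)$, and initially $\mathcal H=\ln Z\le KN$. Divide the surface into blocks of side between $R$ and $2R$, separated by corridors of bounded width, so that in equilibrium the blocks are independent given the corridors. Any admissible state of the corridors can be imposed on any configuration by altering $KN/R$ tile positions next to or inside them. Its equilibrium probability is thus at least $e^{-KN/(RT)}$, and the corridors contribute at most $KN/(RT)$ to $\mathcal H$.

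Given the corridors, each block evolves as one of finitely many finite chains, all irreducible because tiles can be removed. These chains obey a common logarithmic Sobolev inequality, which tensorises and bounds the conditional entropy by the entropy dissipation \cite{Diaconis}. Hence $\mathcal H\le KN/(RT)-\tau\dot{\mathcal H}$, with $\tau$ depending only on $R$, $T$ and $\mu$. It follows that $\mathcal H(t)\le KN/(RT)+KNe^{-t/\tau}$. Choosing first $R$ and then $t$ large, independently of $L$, makes this less than $w^3N$, as required.

For the rule with immobile defects, the late-time law is proportional to $W$ on the set $\mathcal S$ of accessible configurations. The sum in Eq.~(\ref{cover}) then equals $-\ln W(\mathcal S)$. Any finite family of non-overlapping convex polygons in the plane has a member which can be translated to infinity, without collision, in a prescribed direction \cite{Guibas}. If the direction is not parallel to a lattice edge, such a tile has two free sides and hence at most two neighbours. Every planar configuration can therefore be dismantled, and so also assembled, by allowed moves. Deleting the $O(L)$ tiles along two cuts turns a perfect tiling of the torus into a planar configuration, and this map is at most $e^{KL}$ to one. Thus $\ln W(\mathcal S)\ge(s-g)N-o(N)$, which completes the proof of (iv).

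For (v), let $n_1$ count the tiles which cross horizontal edges. We use the Metropolis rule but reject any move which leaves the set $\mathcal S=\{n_1\le(1/3-\eta)n\}$. Detailed balance is preserved. All of $\mathcal S$ is accessible, since a configuration can be dismantled by removing these $n_1$ tiles first. The entropy of perfect tilings is a smooth function of the three orientation fractions, with its maximum at $1/3$ \cite{Cohn}. We may therefore choose $\eta^2=(s-g)/K$ such that $\ln W(\mathcal S)\ge\frac34(s-g)N-o(N)$.

By Eq.~(\ref{ising}), configurations with $n\le N/2$ have total weight at most $e^{(s-g)N/2+Kw^3N}$. Taking $v=1/8$ in the same equation, those with $B\ge\eta N/r$ have weight at most $e^{KN}(8w)^{\eta N/r}$. For low enough $T$ both are exponentially smaller than $W(\mathcal S)$. By Eq.~(\ref{phi}), a typical late-time film then has at least $(1-\eta)n$ covered segments. Each crossed edge lies in at most $r$ of them, so their mean fraction of crossed edges is at most $(1/3-\eta)/(1-\eta)\le1/3-\eta/2$. Their mean height difference is thus at least $3\eta r/2$. This gives $C(r)\ge9\eta^2r^2/4\ge\delta r^2/K$, which proves (v).

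These results bear on the interpretation of experiments such as those of Ref.~\cite{Blunt}, in which the rates of attachment are not known. Within this model, no such knowledge is needed near the threshold for growth. Logarithmic correlations are guaranteed out to a distance which diverges as the inverse square root of the supersaturation, until it reaches $e^{3/(4T)}$ lattice spacings. Beyond this distance the kinetics can leave a signature. The guarantee does not extend uniformly over the whole entropically-stabilised interval $2<\mu<2+Ts$, since by (v) a fixed supersaturation permits a fixed imbalance of tile orientations.

The analogy with the Ising model drawn in Ref.~\cite{Stannard} appears here as an inequality. By Eq.~(\ref{run}), summing over the tilings of a region leaves at most the weight of an Ising domain in a field proportional to $s-g$, with a slightly reduced line tension. Statements (i) and (iv) give the dynamical counterpart. For any $\epsilon>0$, no rule covers more than a fraction $\epsilon$ of the surface if $g>s+Kw^3/\epsilon$, whereas the Metropolis rule reaches a mean coverage of at least $1-\epsilon$ if $0\le g<s-Kw^3/\epsilon$. In this sense the threshold for growth is
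\[
\mu=2+Ts+O\big(Te^{-3/(2T)}\big),
\]
which establishes the relation found numerically in Ref.~\cite{Stannard} and bounds its error.

We have shown that, near this threshold, direct growth into maximum-entropy statistics is a consequence of detailed balance alone. Several limitations should be noted. The constants have not been optimised, so the bounds are asymptotic in $\delta$ and do not give numerical predictions for existing simulations. The range $\delta^{-1/2}$ is proved along lattice lines, while two-dimensional patterns are treated only at fixed size. We have no bound on the growth time when defects are immobile. Finally, the rule used for (v) imposes a global constraint, and particular local rules may maintain equilibrium over longer distances than the general bound guarantees.

\end{document}
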